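\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Euc}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}

\title{Optimal Steiner Spanners beyond Constant Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak and Van Wordragen showed that $n$ points in $d$-dimensional Euclidean, spherical or hyperbolic space have a Steiner $(1+\eps)$-spanner with $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\,n)$ edges, which can be updated in $\Oh_d(\eps^{(1-d)/2}\log(1/\eps)\log n)$ time. They asked whether a similar size is possible when the curvature is not constant.

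We prove that $\Oh(\eps^{(1-d)/2}n)$ edges suffice on every complete $d$-manifold of non-negative Ricci curvature, and on every Gromov-hyperbolic one whose Ricci curvature is bounded below. This covers the three model spaces, all closed manifolds, and all simply connected manifolds of pinched negative curvature, and it is optimal on each of them. Under non-negative Ricci curvature the constant depends on $d$ alone. Some global assumption is needed, as a complete surface of bounded curvature can require $\binom n2$ edges.

In the three model spaces and on any fixed closed manifold, we maintain a spanner of optimal size in $\Oh(\eps^{(1-d)/2}+\log n)$ worst-case time per insertion or deletion. This is optimal for deterministic pointer machines.
\end{abstract}

\section{Introduction}
How many edges does a network need in order to reproduce the distances between $n$ points of a curved space? Let $P$ be a finite subset of a metric space. Consider a graph whose vertices are $P$ and some further \emph{Steiner points} of the space, with each edge weighted by the distance between its ends. It is a \emph{Steiner $(1+\eps)$-spanner} for $P$ if any two points of $P$ are joined by a path of length at most $1+\eps$ times their distance.

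In Euclidean space $\Euc^d$, Le and Solomon~\cite{LS19} proved that $\Theta_d(\eps^{1-d}n)$ edges are needed without Steiner points, and that Steiner points roughly halve the exponent. Bhore and T\'oth~\cite{BT22} gave the lower bound $\Omega_d(\eps^{(1-d)/2}n)$, and the tree covers of Chang et al.~\cite{CCL24} come within a factor $\log(1/\eps)$ of it. In the plane this factor can be avoided~\cite{LS19,BKM26}, and \cite{BKM26} credits Le and Solomon with a static Euclidean construction of optimal size in every dimension.

Kisfaludi-Bak and Van Wordragen~\cite{KW25} obtained $\Oh_d(\eps^{(1-d)/2}\log\frac1\eps\cdot n)$ edges in $\Euc^d$, the sphere $\Sph^d$ and hyperbolic space $\Hyp^d$. They later reached $\Oh(n/\sqrt\eps+g/\eps)$ edges on closed hyperbolic surfaces of genus~$g$~\cite{KW26}. The bounds for variable curvature are much weaker. Polyhedral surfaces of bounded genus admit roughly $n/\eps$ edges~\cite{BKK25}. In higher dimensions one can use results for doubling spaces~\cite{GR08} or Gromov-hyperbolic spaces~\cite{KL06}, but these only give $\eps^{-\Oh_d(1)}n$. The first open problem of~\cite{KW25} is the following.

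\begin{question}\label{q:size}
Do point sets in a fixed $d$-dimensional Riemannian manifold have Steiner $(1+\eps)$-spanners with $\eps^{(1-d)/2}n$ edges, up to logarithmic factors?
\end{question}

The spanners of~\cite{KW25} are also dynamic, with update time $\Oh_d(\eps^{(1-d)/2}\log\frac1\eps\cdot\log n)$. One expects an insertion to require one search and about $\eps^{(1-d)/2}$ new edges, which suggests a second question.

\begin{question}\label{q:time}
Can the update time be the sum of these two costs instead of their product, even when the curvature varies?
\end{question}

\paragraph*{Our contribution}
Our main theorem gives the optimal size, with no logarithmic factor. Its only local assumption is a lower bound on the \emph{Ricci} curvature, which we normalise by scaling. The sectional curvature and the injectivity radius play no role.

\begin{theorem}\label{thm:main}
Let $M$ be a complete connected Riemannian manifold of dimension $d\ge2$ with $\Ric\ge-(d-1)$. For $\eps\in(0,\frac12]$, every set of $n$ points in $M$ has a Steiner $(1+\eps)$-spanner with
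\begin{enumerate}[label=(\roman*)]
\item $\Oh_d(\eps^{(1-d)/2}n)$ edges if $\Ric\ge0$;
\item $\Oh_{d,\delta}(\eps^{(1-d)/2}n)$ edges if $M$ is $\delta$-hyperbolic in the sense of Gromov;
\item $\Oh_d(\eps^{(1-d)/2}n+\eps^{1-d}N)$ edges if $M$ can be covered by $N$ unit balls.
\end{enumerate}
In cases (i) and (ii) there are at most $n$ Steiner points.
\end{theorem}

Case (i) includes $\Euc^d$ and $\Sph^d$. After scaling, case (ii) includes $\Hyp^d$, every complete simply connected manifold of pinched negative curvature, and every closed manifold. Case (iii) shows that on a closed manifold the coefficient of $n$ need not depend on the manifold. The lower bound of~\cite{BT22} holds in every $d$-manifold, so the term $\eps^{(1-d)/2}n$ is optimal throughout. This answers Question~\ref{q:size} positively for all these manifolds. For unrestricted complete manifolds the answer is negative, even with bounded curvature (Lemma~\ref{lem:quadratic}).

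Our second theorem answers Question~\ref{q:time}. It improves both bounds in the main theorem of~\cite{KW25} and extends them to closed manifolds.

\begin{theorem}\label{thm:dynamic}
Let $d\ge2$, let $M$ be $\Euc^d$, $\Hyp^d$ or a fixed closed connected Riemannian $d$-manifold (for example $\Sph^d$), and let $\eps\in(0,\frac12]$. We can deterministically maintain an explicit Steiner $(1+\eps)$-spanner for a set of $n$ points in $M$, with $\Oh_M(n)$ vertices and maximum degree $\Oh_M(\eps^{(1-d)/2})$, in $\Oh_M(\eps^{(1-d)/2}+\log n)$ worst-case time per insertion or deletion.
\end{theorem}

The first term of the update time is forced by the size of the output. We show that the second is necessary for deterministic pointer machines, the model in which our algorithm runs. Theorem~\ref{thm:main} is a static existence result: we do not obtain fast updates in its full generality.

\subsection{Technical overview and key ideas}
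A \emph{portal set} for a ball consists of $K=\Oh(\eps^{(1-d)/2})$ points such that a shortest path through the ball can be diverted through one of them at small cost. In~\cite{LS19,KW25} such points are placed on hyperplanes with spacing $\sqrt\eps$; related hitting sets define the highway dimension of~\cite{FF25}. The factor $\log(1/\eps)$ in~\cite{KW25} arises because a point is joined to portals at that many scales. We create a portal set only when it can replace at least $2K$ vertices. Each replacement costs $\Oh(K)$ edges per replaced vertex, and at most $2n$ vertices are ever replaced.

\subparagraph{Ricci curvature.}
Spacing $\sqrt\eps$ works because a sidestep of length $h$ lengthens a unit segment by $\Oh(h^2)$. Under a Ricci bound this estimate is only available on average, by a theorem of Colding and Naber~\cite{CN12}. We therefore choose portals at random. A union bound over all paths would bring the logarithm back, so we let portals fail and repair each failure with a direct edge. A distant pair can tolerate a larger error, and its failure probability decays faster than the number of such pairs grows.

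\subparagraph{Large distances.}
Following Krauthgamer and Lee~\cite{KL06}, we treat distances above a constant separately. In a Gromov-hyperbolic manifold we sweep a shrinking sphere towards a base point, in the spirit of the layering in~\cite{CDE08}, and replace vertices whose projections to the sphere crowd together. Failures are repaired as before.

\subparagraph{Dynamic data structure.}
Like~\cite{KW25}, we use shifted quadtrees. We cut each tree into pieces with $\Oh(K)$ points, much as in Frederickson's tree partitions~\cite{Fre85}, and put portals only at the cuts. An update needs one search per tree. Splitting a piece costs $\Oh(K^2)$, which we spread over $K$ insertions. The algorithm never evaluates a distance, and ordinary Euclidean quadtrees suffice even in $\Hyp^d$.

\subparagraph{Organisation.}
Section~\ref{sec:prelim} collects the geometric tools. Sections~\ref{sec:small} and~\ref{sec:large} prove Theorem~\ref{thm:main}, and Section~\ref{sec:dynamic} proves Theorem~\ref{thm:dynamic}. Lower bounds and applications follow in Sections~\ref{sec:lower} and~\ref{sec:apps}.

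\section{Preliminaries}\label{sec:prelim}
All manifolds are complete, connected and without boundary. We write $|ab|$ for the distance, $ab$ for a shortest path (\emph{segment}), and $B(x,r)$ for the closed ball. An \emph{$r$-net} of a set is a maximal subset with pairwise distances at least $r$. A manifold is \emph{$\delta$-hyperbolic} if each side of any triangle of segments lies within distance $\delta$ of the union of the other two sides. Throughout,
\[k=\eps^{(1-d)/2}.\]
Our graphs may have parallel edges, and several vertices may sit at the same point. Merging these increases neither distances nor the number of edges.

\paragraph{Excess.}
The cost of going from $a$ to $b$ via $s$ is the \emph{excess}
\[\ex_{ab}(s)=|as|+|sb|-|ab|.\]
The triangle inequality gives $\ex_{ab}\le\ex_{a'b'}$ for every subsegment $a'b'$ of $ab$, and $\ex_{ab}(s)\le2|sy|$ for every $y\in ab$. The next lemma is a standard consequence of Toponogov's theorem~\cite{Pet16}; versions for constant curvature appear in~\cite{LS19,KW25}.

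\begin{lemma}\label{lem:sec}
Suppose $M$ has sectional curvature at least $-1$. If $y\in ab$ and $0<\rho\le\min\{|ay|,|yb|,1\}$, then $\ex_{ab}(s)\le4|sy|^2/\rho$ for all $s\in M$.
\end{lemma}
\begin{proof}
Let $h=|sy|$. The bound $\ex_{ab}(s)\le2h$ lets us assume $0<h<\rho/2$. Let $a',b'$ be the points of $ab$ at distance $\rho$ from $y$, and let $\varphi$ be the angle between $ys$ and $ya'$. Hinge comparison gives
\[\cosh|a's|\le\cosh\rho\cosh h-\sinh\rho\sinh h\cos\varphi,\]
and the same for $b'$ with $-\cos\varphi$ in place of $\cos\varphi$. Put $t=\ex_{a'b'}(s)$. Averaging the two inequalities and using convexity twice,
\[\cosh\rho+\tfrac t2\sinh\rho\le\cosh(\rho+\tfrac t2)\le\cosh\rho\cosh h.\]
Hence $t\le2\coth\rho\,(\cosh h-1)\le4h^2/\rho$.
\end{proof}

\paragraph{Ricci curvature.}
We use two consequences of $\Ric\ge-(d-1)$. The first is the Bishop--Gromov inequality~\cite{Pet16}, which for $0<r\le R$ and $y\in B(x,R)$ gives
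\begin{equation}\label{eq:bg}
\vol B(x,R)\le(2R/r)^d e^{2dR}\vol B(y,r).
\end{equation}
This implies the \emph{packing bound}: a ball of radius $R\ge r$ contains $\Oh_d((R/r)^de^{4dR})$ points with pairwise distances at least $r$. The second is the following special case of the integral excess estimate.

\begin{lemma}[{Colding and Naber~\cite[Section 2]{CN12}; see also \cite[Theorem 3.7]{MN19}}]\label{lem:cn}
There are constants $c_0>0$ and $\tau_0\in(0,\frac16]$, depending only on $d$, with the following property. Suppose $\Ric\ge-(d-1)$, $0<|ab|=\rho\le1$, and $y$ lies in the middle third of a segment $ab$. Then for $0<\tau\le\tau_0$, the average of $\ex_{ab}$ over $B(y,\tau\rho)$ is at most $c_0\tau^2\rho$.
\end{lemma}

\paragraph{Quadtrees.}
We write $\|\cdot\|$ for the maximum norm on $\Reals^d$. A quadtree recursively splits a half-open cube into $2^d$ equal \emph{cells}.

\begin{lemma}[{Chan, Har-Peled and Jones~\cite[Lemma 3.7]{CHJ20}}]\label{lem:shift}
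Let $\Lambda=(2d+4)\sqrt d$. There are at most $d+2$ quadtrees, whose roots have side $2$ and contain $[0,1)^d$, such that any distinct $p,q\in[0,1)^d$ share a cell of side at most $\Lambda\|p-q\|$ in one of them.
\end{lemma}

\paragraph{Model of computation.}
Theorem~\ref{thm:dynamic} uses a pointer machine with real registers. As in~\cite{KW25}, floor and bitwise operations let us find the smallest cell containing two points in constant time~\cite{Har11}. Also as in~\cite{KW25}, points of $\Hyp^d$ are given in the half-space model, and in $\Euc^d$ and $\Hyp^d$ we know a bounded region containing all inputs; its size affects none of our bounds. A closed manifold is given by the charts of Section~\ref{sec:charts}. We assume that membership in a chart and conversion to and from its coordinates take constant time.

\section{Non-negative curvature and small-scale geometry}\label{sec:small}
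In this section and the next we assume $\Ric\ge-(d-1)$, and hidden constants may depend on $d$. It is enough to obtain stretch $1+\Oh(\eps)$ for all sufficiently small $\eps$, since we can then divide $\eps$ by a constant.

\subsection{Random portals}

\begin{lemma}\label{lem:random}
For every $A\ge3$ there is an integer $K=\Oh_{d,A}(k)$ with the following property. For all $x\in M$ and $0<\rho\le1$ there is a random set $H(x,\rho)\subset B(x,A\rho)$ of at most $K$ points, called portals, such that whenever a segment $ab$ of length at least $\rho$ meets $B(x,(A-2)\rho)$,
\[Z=\frac1{\eps\rho}\min_{s\in H(x,\rho)}\ex_{ab}(s)\qquad\text{satisfies}\qquad\Ex\,e^Z\le2.\]
\end{lemma}
\begin{proof}
Constants in this proof depend on $d$ and $A$. Any such segment has a subsegment $a'b'\subset B(x,(A-1)\rho)$ of length $\rho$.

First let $d\ge3$. We take $K$ independent uniform points of $B(x,A\rho)$. For $0<\eta\le4A$, put $\tau=\min\{\tau_0,\sqrt{\eta/(2c_0)}\}=\Omega(\sqrt\eta)$. There are at least $1/(9\tau)$ disjoint balls of radius $\tau\rho$ centred on the middle third of $a'b'$. Each lies in $B(x,A\rho)$ and, by~\eqref{eq:bg}, has an $\Omega(\tau^d)$ fraction of its volume. By Lemma~\ref{lem:cn} and Markov's inequality, at least half of each ball satisfies $\ex_{ab}\le\ex_{a'b'}\le2c_0\tau^2\rho\le\eta\rho$. So one sample has excess at most $\eta\rho$ with probability at least $c\eta^{(d-1)/2}$, for a constant $c>0$.

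Every point of $B(x,A\rho)$ has excess at most $4A\rho$. Taking $K=\lceil\mu k/c\rceil$ and $\eta=\eps t$, we thus get $\Pr[Z>t]\le\exp(-\mu t^{(d-1)/2})$ for all $t>0$. Hence
\[\Ex\,e^Z\le1+\int_0^\infty\exp\bigl(t-\mu t^{(d-1)/2}\bigr)\,dt.\]
Since $(d-1)/2\ge1$, the integral tends to $0$ as $\mu\to\infty$, and a large constant $\mu$ suffices.

For $d=2$ the Ricci bound is a sectional curvature bound, and we choose the portals deterministically. Let $h=\sqrt\eps\rho/10$. Take an $h$-net $S$ and a $(\rho/10)$-net $X$ of $B(x,A\rho)$, so $|S|=\Oh(1/\eps)$ and $|X|=\Oh(1)$. For each $v\in X$, averaging gives a radius $t_v\in[0.3\rho,0.5\rho]$ such that at most $\sqrt\eps|S|$ points $s\in S$ have $t_v-h\le|vs|\le t_v+h$. These points, over all $v\in X$, form $H(x,\rho)$.

Given $a'b'$, pick $v\in X$ with $|va'|\le0.1\rho$. Then $|vb'|\ge0.9\rho$, so some $y\in a'b'$ has $|vy|=t_v$. This point is at distance at least $\rho/5$ from $a'$ and $b'$. A point $s\in S$ within distance $h$ of $y$ is a portal, and Lemma~\ref{lem:sec} gives $\ex_{ab}(s)\le20h^2/\rho=\eps\rho/5$. Thus $e^Z\le e^{1/5}<2$.
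\end{proof}

\subsection{Steiner spanner}\label{sec:elim}
We describe a procedure that will be used twice, with different clusters and repair rules.

\paragraph{Elimination.}
We start with at most $n$ \emph{active} vertices and work in rounds, each with a scale $\rho$. At the start of a round, some of the active vertices are partitioned into \emph{clusters}, each with a centre in $M$. A cluster is \emph{heavy} if it has at least $2K$ vertices. We eliminate the heavy clusters one after another. To eliminate a cluster $U$ with centre $x$:
\begin{enumerate}
\item Sample $H=H(x,\rho)$ with fresh randomness, add it as a set of new vertices, and add all edges between $U$ and $H$.
\item Add \emph{repair edges} from vertices of $U$ to other active vertices. These always include all pairs inside $U$.
\item Deactivate $U$ and activate $H$.
\end{enumerate}
This lowers the number of active vertices by $|U|-|H|\ge\max\{|H|,|U|/2\}$. In every outcome we therefore have
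\begin{equation}\label{eq:count}
\sum|H|\le n\qquad\text{and}\qquad\sum|U|\le2n,
\end{equation}
where the sums range over all eliminations.

\paragraph{Tracking a pair.}
Let $p\ne q$ be initially active. For the analysis we keep two distinct active vertices $a,b$, together with walks from $p$ to $a$ and from $b$ to $q$. Initially $(a,b)=(p,q)$. Let $\ell$ be $|ab|$ plus the lengths of both walks.

Suppose the cluster of $a$ is eliminated. If $ab$ is now an edge, we stop. Otherwise $b$ is outside the cluster, and we make a \emph{move}: we extend the first walk to a portal $s\in H$ minimising $\ex_{ab}(s)$, and $s$ becomes the new $a$. This increases $\ell$ by exactly that excess. We treat $b$ symmetrically. There are at most two moves per round, because new portals belong to no cluster of their own round.

\begin{lemma}\label{lem:small}
For every set $P$ of $n$ points in $M$, there are a graph $G_1$ containing $P$, with $\Oh(kn)$ edges, and a set $V_1$ of at most $n$ of its vertices such that
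\begin{enumerate}[label=(\alph*)]
\item every ball of radius $R\ge1$ contains $\Oh(ke^{4dR})$ vertices of $V_1$, and
\item adding all edges inside $V_1$ turns $G_1$ into a Steiner $(1+\Oh(\eps))$-spanner for $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use $A=3$ and start with $P$ active. The scale $\rho$ runs through increasing powers of two, beginning below the smallest distance in $P$ and ending with $1$. The centres of round $\rho$ are a $\rho$-net of the active vertices, and each active vertex joins a nearest centre. When eliminating $U$, we add a repair edge between $a\in U$ and an active vertex $b\ne a$ if $|ab|\le2\rho$, or if
\begin{equation}\label{eq:repair}
\min_{s\in H}\ex_{ab}(s)>8d\,\eps\rho\Bigl(\ln\frac{|ab|}\rho+|ab|\Bigr).
\end{equation}
Let $V_1$ be the final active set.

\begin{claim*}
At any time in round $\rho$, a ball of radius $R\ge\rho$ contains $\Oh(K(R/\rho)^de^{4dR})$ active vertices.
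\end{claim*}
At the end of the round, each centre accounts for fewer than $2K$ active vertices, all within distance $3\rho$ of it. The packing bound then gives the claim. A vertex that is active earlier in the round is active at the end of this round or of the previous one, or else this is the first round and it belongs to the $\rho$-separated set $P$. This proves the claim, and with it (a).

To count edges, condition on everything before an elimination and fix $a\in U$. Since $a\in B(x,\rho)$, Lemma~\ref{lem:random} applies to every active $b$ with $|ab|>2\rho$. By Markov's inequality, \eqref{eq:repair} holds with probability at most $2(|ab|/\rho)^{-8d}e^{-8d|ab|}$. Group these vertices by $2^t\rho<|ab|\le2^{t+1}\rho$. The expected number of repair edges added at $a$ is at most
\[\Oh(K)+\sum_{t\ge1}\Oh\bigl(K2^{dt}e^{8d2^t\rho}\bigr)\cdot2^{-8dt}e^{-8d2^t\rho}=\Oh(K).\]
So each elimination adds $\Oh(K|U|)$ edges in conditional expectation. By~\eqref{eq:count} the expected total is $\Oh(kn)$, and we fix an outcome that achieves this.

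For (b), track a pair $p,q\in P$ and let $\ell$ be the final length. At the end, either $ab$ is an edge or $a,b\in V_1$, so the enlarged graph has a walk of length $\ell$ from $p$ to $q$. A move in round $\rho$ has $2\rho<|ab|\le\ell$ and does not satisfy~\eqref{eq:repair}. Summing over powers of two,
\[\ell-|pq|\le16d\,\eps\sum_{\rho\le\min\{1,\ell/2\}}\rho\Bigl(\ln\frac\ell\rho+\ell\Bigr)=\Oh(\eps\ell).\]
For small $\eps$ this gives $\ell\le(1+\Oh(\eps))|pq|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The condition $\Ric\ge0$ is invariant under scaling, so we may assume that $P$ has diameter at most $1$. All vertices of $G_1$ lie within distance $\sum_\rho3\rho\le6$ of $P$. Hence $|V_1|=\Oh(k)$ by Lemma~\ref{lem:small}(a). Since also $|V_1|\le n$, the complete graph on $V_1$ has $\Oh(kn)$ edges, and we add it. By~\eqref{eq:count} there are at most $n$ Steiner points.
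\end{proof}

\section{Large-scale geometry}\label{sec:large}
By Lemma~\ref{lem:small}, it remains to find a Steiner $(1+\Oh(\eps))$-spanner for $V_1$. The next lemma reduces this to bounding an exponential moment of the error for each pair.

\begin{lemma}\label{lem:repair}
Let $G_2$ be a random graph containing $V_1$, and let $\beta>0$ be a constant. Suppose that for all $p,q\in V_1$ with $L=|pq|\ge1$ there is a random variable $Y\ge0$ such that $\Ex\,e^Y\le e^{\beta L}$, and $\dist_{G_2}(p,q)\le L+\eps Y$ whenever $\eps Y\le L$. Then some outcome of $G_2$ becomes a Steiner $(1+\Oh(\eps))$-spanner for $V_1$ after adding $\Oh(kn)$ edges.
\end{lemma}
\begin{proof}
Let $\lambda=\beta+4d+1$ and assume $\eps\le1/\lambda$. Add the edge $pq$ if $L<1$ or $Y>\lambda L$. Every other pair already has stretch at most $1+\lambda\eps$. Markov's inequality gives $\Pr[Y>\lambda L]\le e^{-(4d+1)L}$. By Lemma~\ref{lem:small}(a), the expected number of edges added at $p$ is at most
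\[\Oh(k)+\sum_{j\ge1}\Oh\bigl(ke^{4d(j+1)}\bigr)e^{-(4d+1)j}=\Oh(k).\qedhere\]
\end{proof}

\subsection{Gromov-hyperbolic manifolds}
Let $M$ be $\delta$-hyperbolic. In this subsection constants may also depend on $\delta$. Fix a point $o\in M$ and, for each vertex $v$, a segment $ov$. Let $v^h$ be the point of $ov$ at distance $\min\{h,|ov|\}$ from $o$.

\paragraph{Construction.}
We run the elimination procedure with $V_1$ active, with $A=\delta+3$, and with scale $\rho=1$ in every round. The rounds are indexed by decreasing integers $h$, beginning above $\max_{v\in V_1}|ov|$ and ending with $0$. The active vertices $v$ with $|ov|\ge h$ \emph{take part} in round $h$. The centres are a $1$-net of their points $v^h$, and $v$ joins a centre nearest to $v^h$. Note that these centres have distance exactly $h$ from $o$. When eliminating $U$, we add a repair edge between $a\in U$ and an active vertex $b\ne a$ if
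\[|a^hb^h|\le2\delta+2.\]
Round $0$ has a single cluster containing all active vertices, so fewer than $2K$ remain active after it. We join them pairwise and call the resulting graph $G_2$.

\begin{lemma}
The graph $G_2$ has $\Oh(kn)$ edges.
\end{lemma}
\begin{proof}
Fix a time in round $h$ and a point $w\in M$. By~\eqref{eq:count}, it suffices to show that $\Oh(k)$ active vertices $v$ have $|v^hw|\le2\delta+2$.

If such a vertex took part in round $h+1$, its cluster was not heavy. As $|v^hv^{h+1}|\le1$, the centre of that cluster is within distance $2\delta+4$ of $w$. There are $\Oh(1)$ such centres, so there are $\Oh(k)$ such vertices.

Otherwise $|ov|<h+1$, or $v$ was created in round $h+1$ or $h$. In either case $|ov|\le h+1+A$, which gives $|vv^h|\le A+1$ and $|vw|=\Oh(1)$. Lemma~\ref{lem:small}(a) allows $\Oh(k)$ such vertices in $V_1$. The others are portals whose centres lie within distance $\Oh(1)$ of $w$. The round of such a centre is $|ow|\pm\Oh(1)$, and each round has $\Oh(1)$ centres this close to $w$. This again gives $\Oh(k)$ vertices.
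\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Track a pair $p,q\in V_1$ with $L=|pq|\ge1$. Consider a move of $a$ in round $h$, from a cluster with centre $x$. Since $ab$ is not an edge, $|a^hb^h|>2\delta+2$. For every $w\in ob$ we have
\[|wb^h|\le\bigl||ow|-h\bigr|\le|a^hw|,\]
and thus $|a^hb^h|\le2|a^hw|$. So $a^h$ has distance more than $\delta+1$ from $ob$. By hyperbolicity it is then within distance $\delta$ of a point $y\in ab$. It follows that $|ab|\ge|yb|>1$ and $|xy|\le\delta+1=A-2$, so Lemma~\ref{lem:random} applies.

Whether the move happens is decided before its portals are sampled. It therefore increases $\ell$ by $\eps Z$, where $\Ex\,e^Z\le2$ conditional on the past. Let $J=\lceil8L+4A+3\rceil$, and let $Y$ be the sum of the values $Z$ over the first $J$ moves, or over all moves if there are fewer. Then $\Ex\,e^Y\le2^J=e^{\Oh(L)}$.

Suppose that $\eps Y\le L$. After these moves $\ell=L+\eps Y\le2L$, so every portal used is within distance $2L$ of $p$. A portal $s$ of round $h$ satisfies $\bigl||os|-h\bigr|\le A$. All these moves thus belong to rounds with $\bigl||op|-h\bigr|\le2L+A$, and their number is at most $2(4L+2A+1)<J$. Consequently there are no further moves. Tracking ends with $ab$ being an edge, so $\dist_{G_2}(p,q)\le L+\eps Y$.

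Lemma~\ref{lem:repair} now gives a spanner for $V_1$, and we take its union with $G_1$. The second elimination procedure starts with the final active set of the first. Hence~\eqref{eq:count} applies to both together, and there are at most $n$ Steiner points.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $X$ be a $1$-net of $M$; the packing bound gives $|X|=\Oh(N)$. With $A=3$, sample $H(x,1)$ independently for all $x\in X$. The vertices of $G_2$ are $V_1$ and these portals, and two vertices are adjacent if their distance is at most $14$. There are $\Oh(n+kN)$ vertices, each of degree $\Oh(k)$.

Let $p,q\in V_1$ with $L=|pq|\ge1$, and start at $a=p$. While $|aq|>10$, let $y\in aq$ satisfy $|ay|=10$, and choose $x\in X$ within distance $1$ of $y$. Then step to a portal $s\in H(x,1)$ minimising $\ex_{aq}(s)$. Since $|ys|\le4$, the edge $as$ exists and $|sq|\le|aq|-6$. After at most $L$ steps we finish with an edge to $q$.

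At each step $|xq|$ is within $1$ of $|aq|-10$, so no centre is used twice. Each step therefore uses portals independent of the earlier steps. By Lemma~\ref{lem:random}, the walk has length $L+\eps Y$ with $\Ex\,e^Y\le2^L$. Lemmas~\ref{lem:repair} and~\ref{lem:small} complete the proof.
\end{proof}

\section{Dynamic Steiner spanner}\label{sec:dynamic}
We now let $M$ be as in Theorem~\ref{thm:dynamic}, and constants may depend on $M$. After scaling, its sectional curvature is at least $-1$.

\subsection{Charts and portals}\label{sec:charts}
Let $Q=[0,1)^d$ and $Q^+=[-2,3]^d$. In $\Euc^d$ we translate and scale the input into $Q$. In $\Hyp^d$ we use the half-space model, with last coordinate $z>0$. Horizontal translations and dilations are isometries, so again we may assume that the input lies in $Q$.

For a closed manifold we fix finitely many smooth embeddings $\psi\colon\Reals^d\to M$, called \emph{charts}, such that any two points lie in a common $\psi(Q)$. These exist because any two points of a connected manifold lie in a common coordinate ball, and $M\times M$ is compact. Each chart is bi-Lipschitz on the compact set $Q^+$. We build one spanner per chart, for the input points in $\psi(Q)$, and take the union.

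For $\Sph^d$, the rescaled stereographic charts with three orthonormal poles suffice. Indeed, a point has inner product above $1/\sqrt2$ with at most one pole. For any two points, some pole thus has inner product at most $1/\sqrt2$ with both, and projecting from it sends both into a ball of radius $1+\sqrt2$.

From now on we work in one chart and identify points with their coordinates. Put $\theta=1/\lceil12\Lambda\rceil$ and $m=\lceil4c_1/\sqrt\eps\rceil$, where $c_1\ge1$ is a constant fixed in the next proof. Let $C$ be a non-root cell of side $r$ in a quadtree of Lemma~\ref{lem:shift}. Its closed $r$-neighbourhood in the maximum norm lies in $Q^+$. The \emph{portal set} $H(C)$ consists of the points of this neighbourhood whose coordinates are all multiples of $\theta r/m$, with at least one coordinate a multiple of $\theta r$. In $\Hyp^d$ we keep only those with $z>0$. Let $K=\Oh(m^{d-1})=\Oh(k)$ be an integer upper bound on $|H(C)|$.

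\begin{lemma}\label{lem:portal}
Let $a,b\in Q^+$ be points of $M$ with $\|a-b\|\ge3\theta r$, where $a$ is within distance $r/2$ of $C$ in the maximum norm. Then some $s\in H(C)$ satisfies $\|s-a\|\le3\theta r$ and $\ex_{ab}(s)\le\frac\eps2|as|$.
\end{lemma}
\begin{proof}
Put $u=\theta r$. Follow $ab$ from $a$ until some coordinate has first changed by $2u$. On the way, this coordinate takes a value that is a multiple of $u$ and differs from its initial value by at least $u$. Let $y$ be such a point. Then $u\le\|y-a\|\le2u$ and $\|y-b\|\ge u$. Rounding the coordinates of $y$ up to multiples of $u/m$ gives a point $s$ with $\|s-y\|\le u/m$. Since $\|s-a\|\le3u\le r/2$, it lies in $H(C)$.

We claim that there is $\rho\in(0,1]$ with
\begin{equation}\label{eq:rho}
|ay|\ge\rho,\qquad|yb|\ge\rho,\qquad|ys|\le c_1\rho/m.
\end{equation}
If the chart is $c$-bi-Lipschitz on $Q^+$, take $\rho=u/c$ and $c_1=c^2$. This covers every case except $\Hyp^d$.

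In $\Hyp^d$, the segment lies on a vertical line or on a semicircle, of radius $R$ say, centred on $z=0$. On at least one side of $y$ this curve descends all the way to $z=0$. In doing so it moves horizontally by $0$ or by $R-\sqrt{R^2-z(y)^2}\le z(y)$. One of $a,b$ lies on that side, so $z(y)\ge u$. Any curve from $y$ to $a$ or $b$ starts with a piece of Euclidean length $u$, on which $z\le2z(y)$. We can therefore take $\rho=u/(2z(y))$. Since $z(s)\ge z(y)$, we also have $|ys|\le\sqrt d\,u/(mz(y))$. This proves~\eqref{eq:rho} with $c_1=2\sqrt d$.

Now $|ys|\le\sqrt\eps\rho/4$. Thus $|as|\ge\rho/2$, and Lemma~\ref{lem:sec} gives $\ex_{ab}(s)\le\eps\rho/4\le\frac\eps2|as|$.
\end{proof}

\subsection{Construction}
In each quadtree we \emph{mark} finitely many cells, including the root, which has no portals. The \emph{holes} of a marked cell $C$ are the maximal marked cells strictly inside it. The \emph{region} of $C$ is $C$ minus its holes. Its \emph{bag} consists of the input points in the region, the portals of $C$, and the portals of its holes. We join any two vertices of a bag, unless they are portals of the same cell. Portals of different cells count as different vertices, so within one quadtree each edge belongs to exactly one bag.

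\begin{lemma}\label{lem:stretch}
For any choice of marked cells, the union of these graphs over the quadtrees of Lemma~\ref{lem:shift} is a Steiner $(1+\eps)$-spanner.
\end{lemma}
\begin{proof}
Let $p\ne q$ be input points and $\Delta=\|p-q\|$. Take a quadtree in which they share a cell of side at most $\Lambda\Delta$, and let $C_0$ be the smallest marked cell containing both. The marked cells containing $p$ but not $q$ form a possibly empty chain $C_1\subset\dots\subset C_t$. Each is a hole of the next, and $C_t$ is a hole of $C_0$. Their sides $r_i$ are distinct powers of two, each at most $\Lambda\Delta/2$.

Start with $(a,b)=(p,q)$. For $i=1,\dots,t$, apply Lemma~\ref{lem:portal} to $C_i$ and replace $a$ by the resulting portal. Then do the same for $b$, using the chain of $q$. The hypotheses of the lemma hold by induction. Before step $i$ we have $\|a-p\|\le3\theta\sum_{j<i}r_j\le r_i/2$. Each of $a,b$ moves by at most $3\theta\Lambda\Delta\le\Delta/4$ in total, so $\|a-b\|\ge\Delta/2\ge3\theta r_i$. The same applies to the steps of $b$.

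Every step follows an edge, and the final $a,b$ are adjacent in the bag of $C_0$. A step from $a$ to $s$ decreases $|ab|$ by $|as|-\ex_{ab}(s)\ge(1-\frac\eps2)|as|$. The resulting walk has length at most $|pq|/(1-\frac\eps2)\le(1+\eps)|pq|$.
\end{proof}

We are thus free to choose the marking so that bags stay small. The \emph{items} of a region are its input points, of weight $1$ each, and its holes, of weight $K$ each. Its \emph{load} is their total weight. Let $W=2^{d+3}K$.

\begin{lemma}\label{lem:split}
Given a region of load $W$, we can find a cell whose marking splits it into two regions of load at most $W-3K$. This takes $\Oh(K)$ steps of $\Oh(K)$ time each.
\end{lemma}
\begin{proof}
Start with all items. While the remaining weight exceeds $W/2$, compute the smallest cell containing the remaining items, and keep only the items in its heaviest child. In each such step there are at least two items, and they are disjoint. So each lies in a child, and at least one is discarded. Let $C'$ be the last child chosen. Its items have weight at most $W/2$ and more than $W/2^{d+1}=4K$. In particular, $C'$ is not contained in a hole. Marking it gives an inner region of load at most $W/2$ and an outer region of load at most $W-4K+K$.
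\end{proof}

\subsection{Updates}

\begin{lemma}\label{lem:instance}
Starting from the empty set, we can maintain a supergraph of the graph of some marking of a quadtree. After $t$ insertions and any number of deletions, it has $\Oh(t)$ vertices and maximum degree $\Oh(K)$, and the next update takes $\Oh(K+\log(t+1))$ time.
\end{lemma}
\begin{proof}
Order the points of the root by a depth-first traversal of the quadtree, so that every cell is an interval. We keep the endpoints of the marked intervals in a balanced search tree, nested like brackets. A comparison takes constant time: disjoint objects are compared at their smallest common cell. Each endpoint points to the region that follows it, so one search locates the region of a point. Each region stores its items and its bag. Each edge is linked into doubly linked adjacency lists at both ends.

An insertion joins the new point to its bag, and a deletion removes the point and its edges. When an insertion raises the load of an idle region to $W$, we copy its list of items and start a \emph{job} with four stages.
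\begin{enumerate}
\item Apply Lemma~\ref{lem:split} to the copy, obtaining a cell $C'$.
\item Create the portals of $C'$ one at a time, joining each to all vertices of the old bag.
\item Call a vertex of the old bag \emph{inner} if it is an input point in $C'$ or a portal of a hole inside $C'$, and \emph{outer} otherwise. For one inner vertex at a time, delete its edges to outer vertices.
\item Mark $C'$, split the lists of the region, and update the search tree.
\end{enumerate}
A point inserted into the region before stage 3 is joined to the old bag and to the portals of $C'$ created so far. A point inserted later in the job is joined to the vertices on its own side and to $H(C')$. A deleted point is also removed from any list of pending vertices. The graph therefore contains the edges required by the old marking until stage 2 ends, and those required by the new marking from then on. A job changes neither the items nor the edges of any other region, so jobs do not interfere.

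Each subsequent insertion into the region performs a constant number of steps of the job, enough to finish its $\Oh(K)$ steps within $K$ insertions. The load then never exceeds $W+K$, and both new regions have load at most $W-2K<W$. Hence regions have $\Oh(1)$ holes and bags have $\Oh(K)$ vertices. Each vertex lies in at most two bags, so its degree is $\Oh(K)$. Every step thus takes $\Oh(K)$ time, apart from two insertions into the search tree in stage 4. Finally, each insertion creates $\Oh(1)$ portals and at most one marked cell.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
An \emph{instance} consists of the structure of Lemma~\ref{lem:instance} for each of the $\Oh(1)$ charts and quadtrees. Its graph is a Steiner $(1+\eps)$-spanner by Lemma~\ref{lem:stretch}. To keep $t=\Oh(n+1)$ we use global rebuilding~\cite{Ove83}.

A phase starts with $n_0$ points and one instance that has received $\Oh(n_0+1)$ insertions. During the next $\lceil(n_0+1)/8\rceil$ updates we copy the surviving points into a new instance, eight per update, and apply the updates to both instances. During the following $\lceil(n_0+1)/8\rceil$ updates we maintain the new instance and dismantle the old one, removing $\Oh(1)$ vertices and search tree nodes per update. A deleted point is removed from both at once. Throughout the phase $n=\Theta(n_0)$ up to an additive constant, and the new instance receives at most $n_0+2\lceil(n_0+1)/8\rceil$ insertions. This restores the invariant. At all times there are at most two instances, and one of them is complete.
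\end{proof}

\section{Lower bounds}\label{sec:lower}
For small $\eps$ and all sufficiently large $n$, there are $n$ points in $\Euc^d$ for which every Steiner $(1+2\eps)$-spanner has $\Omega_d(kn)$ edges~\cite{BT22}. As observed in~\cite{KW25} for $\Sph^d$ and $\Hyp^d$, this bound is local. Place a tiny copy of the set near the centre of a coordinate ball of $M$ with distortion close to $1$. All paths of stretch $1+\eps$ stay in this ball, and they pull back to a Euclidean Steiner $(1+2\eps)$-spanner. So $\Omega_d(kn)$ edges are needed in every $d$-manifold, and inserting these points takes $\Omega_d(k)$ time on average.

Chen, Das and Smid~\cite{CDS01} proved that constructing a spanner takes $\Omega(n\log n)$ time in algebraic computation trees. That model excludes the floor function, so we give a counting argument that allows it.

\begin{lemma}
Consider a deterministic pointer machine with two-way branches and arbitrary unit-cost operations on real registers, whose contents cannot be used as addresses. To maintain an explicit Steiner $\frac32$-spanner in $M$ under $n$ insertions, it needs $\Omega(n\log n)$ time in the worst case.
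\end{lemma}
\begin{proof}
Let $n$ be even, and place $x_1,\dots,x_n$ along a segment with spacing $\sigma$. On a path of length at most $\frac32\sigma$ from $x_{2i-1}$ to $x_{2i}$, the distance to $x_1$ stays within $\sigma/4$ of the interval $[(2i-2)\sigma,(2i-1)\sigma]$. These $n/2$ paths are therefore vertex-disjoint. So the matching $\{x_{2i-1}x_{2i}\}$ can be read off from the components of a suitable subset of the spanner's edges.

Insert the points in every possible order and label them by insertion time. Every perfect matching of the labels arises, and there are at least $(n/2)!$ of these. Apart from coordinates, the final labelled graph is determined by the outcomes of the branches. If the total time is at most $T$, there are at most $2^T$ such graphs, each with at most $2^T$ edge subsets. Hence $4^T\ge(n/2)!$.
\end{proof}

Thus the update time of Theorem~\ref{thm:dynamic} is optimal in this model, even if amortisation is allowed. Finally, thickening complete graphs shows that Theorem~\ref{thm:main} needs a global assumption.

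\begin{lemma}\label{lem:quadratic}
There is a complete surface of bounded curvature that contains, for every $n\ge3$, a set of $n$ points whose Steiner $\frac32$-spanners all have at least $\binom n2$ edges.
\end{lemma}
\begin{proof}
Fix a disk and a pair of pants whose metrics, near each boundary circle, are flat cylinders of circumference $1$. For each $n$, glue pairs of pants into a connected \emph{hub} with $n+1$ boundary circles, and let $D$ be its diameter. Take $n$ hubs and join every two by a flat tube of length $L=100D$. Use the spare circles of the first hubs to chain the surfaces for successive $n$ by cylinders of length $1$, and cap all remaining circles with disks. The result is complete and has bounded curvature.

For a given $n$, choose $p_i$ in hub $i$, and draw each spanner edge as a fixed segment. The spanner has a path from $p_i$ to $p_j$ of length at most $\frac32(L+2D)<2L$, which must meet the middle circle of some tube. For any tube other than the one between hubs $i$ and $j$, that circle has distance at least $L/2$ from one of $p_i,p_j$ and at least $3L/2$ from the other. So the path meets its own middle circle and no other. An edge of the path that meets this circle lies on the path of no other pair.
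\end{proof}

\section{Applications}\label{sec:apps}
The constant in Theorem~\ref{thm:main}(i) is uniform over all manifolds of non-negative Ricci curvature. In particular, it applies to every flat manifold $\Euc^d/\Gamma$ and every spherical manifold $\Sph^d/\Gamma$. For these quotients it removes the factor $|\Gamma|$ from the bound of~\cite{KW25} and allows infinite groups. Uniformity also lets us pass to non-smooth spaces, such as boundaries of convex polytopes with any number of facets.

\begin{corollary}
Any $n$ points on the boundary of a convex body in $\Euc^{d+1}$, with its intrinsic metric, have a Steiner $(1+\eps)$-spanner with $\Oh_d(\eps^{(1-d)/2}n)$ edges.
\end{corollary}
\begin{proof}
Let the body $F$ contain the origin in its interior, and choose a smooth convex body $F'$ with $F\subset F'\subset(1+\eta)F$. For an input point $p$, let $p'$ be the nearest point of $F'$ to $(1+\eta)p$, and let $p''$ be the nearest point of $F$ to $p'$. Nearest-point maps onto convex sets do not increase lengths, so $|p'q'|\le(1+\eta)|pq|$ in the respective intrinsic metrics. Apply Theorem~\ref{thm:main}(i) with $\eps/2$ to the points $p'$ on $\partial F'$, project the spanner to $\partial F$, and add the edges $pp''$. Since $|pp''|\to0$ as $\eta\to0$, the stretch is at most $1+\eps$ for small $\eta$.
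\end{proof}

\section{Conclusion}
The optimal Euclidean size $\Theta(\eps^{(1-d)/2}n)$ persists under a lower bound on the Ricci curvature, provided that the large-scale geometry is controlled. In the model spaces and on closed manifolds it can be combined with optimal update time. We leave the following problems open.
\begin{itemize}
\item Can the spanners of Theorem~\ref{thm:main} be maintained efficiently in full generality, given oracles for distances, segments and sampling?
\item Our spanners are not bipartite, so they do not yield the closest-pair structure of~\cite{KW25}. Can an approximate bichromatic closest pair be maintained within the time bound of Theorem~\ref{thm:dynamic} on all the manifolds it covers?
\item What is the optimal size in symmetric spaces of higher rank, such as $\Hyp^2\times\Hyp^2$?
\end{itemize}

\begin{thebibliography}{BKM+26}\small
\bibitem[BKK+25]{BKK25} S.~Bhore, B.~Keszegh, A.~Kupavskii, H.~Le, A.~Louvet, D.~P\'alv\"olgyi, and C.~D. T\'oth. Spanners in planar domains via Steiner spanners and non-Steiner tree covers. In \emph{SODA}, 2025.
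\bibitem[BKM+26]{BKM26} S.~Bhore, S.~Kisfaludi-Bak, L.~Milenkovi\'c, C.~D. T\'oth, K.~W\k{e}grzycki, and S.~Wong. Euclidean noncrossing Steiner spanners of nearly optimal sparsity. arXiv:2602.17801, 2026.
\bibitem[BT22]{BT22} S.~Bhore and C.~D. T\'oth. Euclidean Steiner spanners: Light and sparse. \emph{SIAM J. Discrete Math.}, 36(3):2411--2444, 2022.
\bibitem[CCL+24]{CCL24} H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon, and C.~Than. Optimal Euclidean tree covers. In \emph{SoCG}, 2024.
\bibitem[CDE+08]{CDE08} V.~Chepoi, F.~F. Dragan, B.~Estellon, M.~Habib, and Y.~Vax\`es. Diameters, centers, and approximating trees of $\delta$-hyperbolic geodesic spaces and graphs. In \emph{SoCG}, 2008.
\bibitem[CDS01]{CDS01} D.~Z. Chen, G.~Das, and M.~Smid. Lower bounds for computing geometric spanners and approximate shortest paths. \emph{Discrete Appl. Math.}, 110, 2001.
\bibitem[CHJ20]{CHJ20} T.~M. Chan, S.~Har-Peled, and M.~Jones. On locality-sensitive orderings and their applications. \emph{SIAM J. Comput.}, 49(3), 2020.
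\bibitem[CN12]{CN12} T.~H. Colding and A.~Naber. Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications. \emph{Ann. of Math.}, 176(2), 2012. arXiv:1102.5003.
\bibitem[FF25]{FF25} A.~E. Feldmann and A.~Filtser. Highway dimension: a metric view. In \emph{SODA}, 2025.
\bibitem[Fre85]{Fre85} G.~N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. \emph{SIAM J. Comput.}, 14(4), 1985.
\bibitem[GR08]{GR08} L.-A. Gottlieb and L.~Roditty. An optimal dynamic spanner for doubling metric spaces. In \emph{ESA}, 2008.
\bibitem[Har11]{Har11} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. AMS, 2011.
\bibitem[KL06]{KL06} R.~Krauthgamer and J.~R. Lee. Algorithms on negatively curved spaces. In \emph{FOCS}, 2006.
\bibitem[KW25]{KW25} S.~Kisfaludi-Bak and G.~van Wordragen. Near-optimal dynamic Steiner spanners for constant-curvature spaces. arXiv:2509.01443, 2025.
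\bibitem[KW26]{KW26} S.~Kisfaludi-Bak and G.~van Wordragen. Fast thick-thin decomposition for sparse spanners on hyperbolic surfaces. arXiv:2608.04585, 2026.
\bibitem[LS19]{LS19} H.~Le and S.~Solomon. Truly optimal Euclidean spanners. In \emph{FOCS}, 2019.
\bibitem[MN19]{MN19} A.~Mondino and A.~Naber. Structure theory of metric measure spaces with lower Ricci curvature bounds. \emph{J. Eur. Math. Soc.}, 21(6), 2019. arXiv:1405.2222.
\bibitem[Ove83]{Ove83} M.~H. Overmars. \emph{The Design of Dynamic Data Structures}. Springer, 1983.
\bibitem[Pet16]{Pet16} P.~Petersen. \emph{Riemannian Geometry}. Springer, third edition, 2016.
\end{thebibliography}

\end{document}
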